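\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Exact Robust Stability Margins of Uncertain\\ Quantum Input-Output Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives necessary and sufficient conditions for robust stability of linear Quantum Input-Output Networks (QIONs) with uncertain scattering, coupling and Hamiltonian parameters. A quadratic perturbation of the total Hamiltonian acts on the nominal network as a real symmetric feedback gain. In the first approach, an exact formula is derived for the structured singular value of this class of gains. It involves two quantities attached to a two-parameter family of symmetric matrices: the infimum of the second eigenvalue, and a minimax of the third eigenvalue over paths that reverse the orientation of the leading eigenplane. The small-gain and Popov tests, and the known formulas for real and for Hermitian perturbations, use only the first quantity. The second can enlarge the margin by an arbitrarily large factor. In the second approach, robust stability under independent norm bounds on the coupling operator and the Hamiltonian is shown to be decidable in polynomially many arithmetic operations.
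\end{abstract}

\section{Introduction}\label{intro}

Optical and microwave quantum circuits are built from resonators, amplifiers and beam splitters that exchange travelling fields. Input-output theory \cite{GC} and quantum stochastic calculus \cite{HP} describe the individual components. The SLH formalism \cite{GJ,CKS} combines them into one triplet $(S,L,H)$ for the whole network.

The parameters of a fabricated circuit are never known exactly. Resonances are shifted, coupling rates miss their design values, and pumps induce stray squeezing terms. A designer therefore needs to know how large these errors may become before the network loses stability.

Robust stability of linear quantum systems was treated by $H^\infty$ methods in \cite{JNP}. Small-gain conditions were obtained for an uncertain Hamiltonian in \cite{PUJ1} and for an uncertain coupling operator in \cite{PUJ2}. Popov conditions followed in \cite{JPU,XPD}. Azodi, Khayatian and Setoodeh \cite{AKS} allowed all three SLH parameters to be uncertain. They proved robust stability when the resulting perturbation of the nominal state matrix $A_0$ has norm at most $\eta$, where
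\begin{equation}\label{old}
\eta<\inf_{\omega\in\R}\underline\sigma(i\omega I-A_0),
\end{equation}
and they also gave a Linear Matrix Inequality (LMI) test. All these conditions are only sufficient.

The difficulty in finding an exact condition is that a quadratic Hamiltonian is described by a matrix that is both real and symmetric. Each constraint has been handled separately. Qiu et al.\ \cite{Qiu} found the stability radius for real perturbations, and their formula was related to inequalities between Hermitian and symmetric forms in \cite{BRQ}. Karow \cite{Karow} found the structured singular value for complex Hermitian perturbations and related complex classes. Structured radii for the damping term of dissipative Hamiltonian systems were studied in \cite{MMS1,MMS2}. A phase analogue of the real radius was recently computed for complex symmetric sectorial matrices \cite{KMQR}. To our knowledge, no formula has been available for real symmetric perturbations of a general complex matrix.

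In this paper, two exact methods are developed. The first supplies the missing formula (Theorem \ref{thm:mu}). It gives the stability margin of a QION under a norm-bounded perturbation of its total Hamiltonian, which may change $S$, $L$ and $H$ together (Theorem \ref{thm:margin}). One might expect that it is enough to combine the scaling of \cite{Qiu} with the multiplier of \cite{Karow}. This combination can underestimate the margin by an arbitrarily large factor (Proposition \ref{prop:gap}), and the exact formula has a second term of topological origin. The idea that eigenspace bundles govern systems of quadratic inequalities is due to Agrachev; see Agrachev and Lerario \cite{AL}. Our proof uses a direct fixed-point argument in place of their spectral sequence. The second method treats the model of \cite{AKS} with independent norm bounds on $\Delta L$ and $\Delta H$ (Theorem \ref{thm:alg}). It reduces robust stability to a fixed number of equations, to which an algorithm of Basu, Pasechnik and Roy \cite{BPR} applies.

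Section \ref{review} recalls the SLH formalism in real coordinates, and Section \ref{models} introduces the uncertainty models. The two methods are developed in Subsections \ref{eig} and \ref{alg}. Subsection \ref{remarks} discusses computation and compares the results with earlier tests.

\section{Brief Review of the SLH Formalism in Quadrature Form}\label{review}

Throughout, $\|\cdot\|$ is the spectral norm and $J_k=\left(\begin{smallmatrix}0&I_k\\-I_k&0\end{smallmatrix}\right)$. Inequalities between symmetric matrices are in the sense of quadratic forms.

Consider a linear network with $n$ modes $a_j=(q_j+ip_j)/\sqrt2$ and $m$ fields, and put $\xi=(q_1,\dots,q_n,p_1,\dots,p_n)^T$. The triplet $(S,L,H)$ is encoded by real matrices $D$, $C$ and $R=R^T$:
\[
D=\begin{pmatrix}\re S&-\im S\\ \im S&\re S\end{pmatrix},\qquad
C\xi=\frac1{\sqrt2}\begin{pmatrix}L+L^\#\\-i(L-L^\#)\end{pmatrix},\qquad
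H=\tfrac12\xi^TR\xi .
\]
Here $\#$ is the entrywise adjoint. The input and output field quadratures $u$ and $v$ obey \cite{CKS,JNP}
\begin{equation}\label{qsde}
\begin{gathered}
d\xi=A\xi\,dt+J_nC^TJ_mD\,du,\qquad dv=C\xi\,dt+D\,du,\\
A=J_n\big(R+\tfrac12C^TJ_mC\big).
\end{gathered}
\end{equation}
The doubled-up coordinates of \cite{AKS} differ from these by a unitary transformation, so norms and eigenvalues agree. Static squeezers are included by allowing $D$ to be any symplectic matrix \cite{GJN}.

The three parameters can be collected in a single real symmetric matrix
\[
F=\begin{pmatrix}F_{11}&F_{12}\\F_{21}&F_{22}\end{pmatrix}
\]
with diagonal blocks of orders $2n$ and $2m$. This is the Stratonovich description (see \cite{Gough}), in which $F$ is the coefficient matrix of the total Hamiltonian of modes and fields. We call $F$ \emph{well posed} if $Z=(F_{22}+2J_m)^{-1}$ exists. It then defines the network
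\begin{equation}\label{strat}
D=4ZJ_m-I,\qquad C=-2ZF_{21},\qquad R=F_{11}-\tfrac12F_{12}(Z+Z^T)F_{21}.
\end{equation}
The identity $Z-Z^T=-4Z^TJ_mZ$ gives $D^TJ_mD=J_m$ and
\begin{equation}\label{AF}
A=J_n(F_{11}-F_{12}ZF_{21}).
\end{equation}
The scattering is unitary if $F_{22}$ commutes with $J_m$. Otherwise it includes static squeezing.

Every network is a cascade $(I,L,H)\triangleleft(S,0,0)$, and the static factor does not affect $A$. For stability analysis, the nominal network $(S_0,L_0,H_0)$ is therefore represented by
\[
F_0=\begin{pmatrix}R_0&C_0^TJ_m\\-J_mC_0&0\end{pmatrix},
\]
for which (\ref{strat}) returns $(I,C_0,R_0)$.

\section{Uncertainty Models in the SLH Formalism}\label{models}

Two families of networks are considered. Either may be preceded by an arbitrary uncertain unitary scattering matrix $S_0\Delta S$.

In the \emph{joint model}, a real matrix $W=(W_1\ \ W_2)$ of size $d\times(2n+2m)$ selects the mode and field quadratures on which the unknown Hamiltonian acts:
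\begin{equation}\label{joint}
\overline G_\eta=\{F_0+W^T\Delta W:\ \Delta=\Delta^T\in\R^{d\times d},\ \|\Delta\|\le\eta\}.
\end{equation}
If $W_2=0$, only $H$ is perturbed, by $\frac12(W_1\xi)^T\Delta(W_1\xi)$. In general, all three parameters in (\ref{strat}) vary.

In the \emph{block model}, there are $k$ independent sources of error:
\begin{equation}\label{block}
\overline G=\Big\{F_0+\sum_{j=1}^k\big(U_j^T\Lambda_jV_j+V_j^T\Lambda_j^TU_j\big):\ \Lambda_j\text{ real},\ \|\Lambda_j\|\le\rho_j\Big\},
\end{equation}
where $U_j$ and $V_j$ are given real matrices. For example, take $k=2$, $V_1=V_2=2U_1=(I_{2n}\ \ 0)$ and $U_2=(0\ \ I_{2m})$. Then $\Delta R=\frac12(\Lambda_1+\Lambda_1^T)$ and $\Delta C=J_m\Lambda_2$. This gives the admissible set of \cite{AKS} with norm balls as uncertainty sets:
\begin{equation}\label{balls}
\{(S_0\Delta S,\ L_0+\Delta L,\ H_0+\Delta H):\ \Delta S\text{ unitary},\ \|\Delta R\|\le\rho_1,\ \|\Delta C\|\le\rho_2\}.
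\end{equation}

\begin{assumption}
The nominal state matrix $A_0$ is Hurwitz.
\end{assumption}

To separate the uncertainty from the nominal network, put $N_F(s)=F+\diag(sJ_n,2J_m)$. By (\ref{AF}), the Schur complement of its lower right block is $J_n(sI-A)$. Hence, for well-posed $F$,
\begin{equation}\label{det}
\det N_F(s)=\det(F_{22}+2J_m)\det(sI-A).
\end{equation}
For the joint model, define
\begin{equation}\label{Mdef}
M(s)=-WN_{F_0}(s)^{-1}W^T .
\end{equation}
This transfer matrix is stable and proper, with $M(\infty)=-W_2(2J_m)^{-1}W_2^T$. If $W_2=0$, it equals $W_1(sI-A_0)^{-1}J_nW_1^T$. For $F=F_0+W^T\Delta W$, Sylvester's determinant identity gives
\begin{equation}\label{loop}
\det(I-\Delta M(s))=\frac{\det N_F(s)}{\det N_{F_0}(s)},\qquad
\det(I-\Delta M(\infty))=\frac{\det(F_{22}+2J_m)}{\det(2J_m)} .
\end{equation}
Thus the uncertainty acts as a real symmetric gain in feedback with $M$.

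\section{Exact Robust Stability of Uncertain Quantum Networks}\label{results}

\begin{definition}
A family of networks is \emph{robustly stable} if every member is well posed and has a Hurwitz state matrix.
\end{definition}

Both methods rely on the following two lemmas. The first is the continuity argument also used in \cite{AKS}. The second is a form of Parrott's theorem \cite{Parrott}.

\begin{lemma}\label{lem:cross}
The family (\ref{joint}) or (\ref{block}) is robustly stable if and only if every member $F$ is well posed and satisfies $\det N_F(i\omega)\ne0$ for all $\omega\ge0$.
\end{lemma}

\begin{proof}
Necessity follows from (\ref{det}). Conversely, the segment from $F_0$ to any member stays in the family. Along it, $A$ is real and continuous, and by (\ref{det}) it has no eigenvalue on the imaginary axis. Since $A_0$ is Hurwitz, so is $A$.
\end{proof}

\begin{lemma}\label{lem:map}
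Let $X,Y,X',Y'$ be real matrices of compatible sizes, and let $\rho\ge0$.
\begin{enumerate}
\item A real $\Lambda$ with $\|\Lambda\|\le\rho$, $\Lambda Y=X$ and $\Lambda^TY'=X'$ exists if and only if
\[
X^TX\le\rho^2Y^TY,\qquad X'^TX'\le\rho^2Y'^TY',\qquad Y'^TX=X'^TY .
\]
\item A real symmetric $\Delta$ with $\|\Delta\|\le\rho$ and $\Delta Y=X$ exists if and only if $X^TX\le\rho^2Y^TY$ and $Y^TX$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity is immediate. For sufficiency in (i), split the domain of $\Lambda$ into the range of $Y$ and its orthogonal complement. Split the target in the same way using $Y'$. The two inequalities say that the requirements define the first block column and the first block row of $\Lambda$, each of norm at most $\rho$. The equality says that they agree on their common block. Parrott's theorem states that the remaining block can then be chosen so that $\|\Lambda\|\le\rho$. Taking real parts preserves these properties. For (ii), apply (i) with $X'=X$ and $Y'=Y$, and take $\Delta=\frac12(\Lambda+\Lambda^T)$.
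\end{proof}

For a complex vector $x$, let $[x]=(\re x\ \ \im x)$ be the associated real matrix with two columns.

\subsection{The Eigenvalue-Based Approach}\label{eig}

Fix $M\in\C^{d\times d}$. Its real symmetric structured singular value is
\[
\mu(M)=\big(\min\{\|\Delta\|:\ \Delta=\Delta^T\in\R^{d\times d},\ \det(I-\Delta M)=0\}\big)^{-1},
\]
with $\mu(M)=0$ if there is no such $\Delta$.

Identify $x=x_1+ix_2\in\C^d$ with $(x_1,x_2)\in\R^{2d}$, so that multiplication by $i$ is $-J_d$. A \emph{plane} is a two-dimensional real subspace. A \emph{complex line} is a plane $\C e$, and its \emph{complex orientation} is that of the basis $(e,ie)$.

For $\theta=(\tau,g)$ in the half-plane $\Sigma=[0,\infty)\times\R$, define
\begin{equation}\label{Phi}
P_\tau=\begin{pmatrix}\re M&-e^{\tau}\im M\\ e^{-\tau}\im M&\re M\end{pmatrix},\qquad
\Phi(\theta)=P_\tau^TP_\tau+g\,(J_dP_\tau-P_\tau^TJ_d).
\end{equation}
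The parameter $\tau$ is the scaling of \cite{Qiu}, and $g$ is the multiplier of \cite{FTD,Karow}. Let $\lambda_1(\theta)\ge\lambda_2(\theta)\ge\cdots$ be the eigenvalues of the symmetric matrix $\Phi(\theta)$, with $\lambda_3=-\infty$ if $d=1$.

On the relatively open set $\Sigma^\circ=\{\theta\in\Sigma:\lambda_2(\theta)>\lambda_3(\theta)\}$, the eigenvectors for $\lambda_1$ and $\lambda_2$ span a plane $E(\theta)$ that depends continuously on $\theta$. We call the line $\tau=0$ the \emph{axis}. On the axis $\Phi$ commutes with $J_d$, so $E(\theta)$ is a complex line there whenever it is defined.

\begin{definition}
Let $\Gamma:[0,1]\to\Sigma^\circ$ be a continuous path, and orient $E$ continuously along it. The path is \emph{twisted} if either
\begin{enumerate}
\item it is closed, and the final orientation is opposite to the initial one; or
\item both ends lie on the axis, and the orientation is the complex one at exactly one end.
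\end{enumerate}
\end{definition}

The formula for $\mu(M)$ involves the two quantities
\begin{equation}\label{ab}
\alpha(M)=\inf_{\theta\in\Sigma}\lambda_2(\theta),\qquad
\beta(M)=\inf_{\Gamma\ \mathrm{twisted}}\ \max_{\theta\in\Gamma}\lambda_3(\theta),
\end{equation}
where $\beta(M)=+\infty$ if no path is twisted. Two further lemmas are needed.

\begin{lemma}\label{lem:planes}
Let $Q$ be a real symmetric matrix of order $2d$ with exactly $j\ge2$ positive eigenvalues, whose eigenvectors span $V_+$. Let $\mathcal P$ be the space of oriented planes on which $Q$ is positive definite.
\begin{enumerate}
\item If $j\ge3$, then $\mathcal P$ is path connected and simply connected.
\item If $j=2$, then $\mathcal P$ has two components, both contractible. They are distinguished by the orientation that orthogonal projection induces on $V_+$.
\item If $Q$ commutes with $J_d$, then the complex lines on which $Q$ is positive definite form a nonempty path-connected set.
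\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v_++v_-$ with $v_+\in V_+$ and $v_-\perp V_+$. For $0\le t\le1$, the map $v\mapsto v_++tv_-$ does not decrease $v^TQv$. It therefore takes each plane of $\mathcal P$ isomorphically to a plane of $\mathcal P$. This is a deformation retraction of $\mathcal P$ onto the space of oriented planes in $V_+$.

For $j=2$, that space consists of two points. For $j\ge3$, it is $SO(j)/(SO(2)\times SO(j-2))$. This quotient is connected. It is simply connected because the subgroup is connected and $\pi_1(SO(2))\to\pi_1(SO(j))$ is onto. In case (iii), the maps are complex linear, and they retract the set in question onto the complex projective space of $V_+$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $\nu'<\nu\le\min\{\alpha(M),\beta(M)\}$, and let $K=[0,b]\times[-b,b]$ with $b>0$. There is a continuous family of oriented planes $\Pi(\theta)$, $\theta\in K$, such that $\Phi(\theta)>\nu'I$ on $\Pi(\theta)$. On the axis, $\Pi(\theta)$ can be taken to be a complex line with its complex orientation.
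\end{lemma}

\begin{proof}
Let $\Omega=\{\theta\in\Sigma:\lambda_3(\theta)<\nu\}$. This set is relatively open. It lies in $\Sigma^\circ$ because $\lambda_2\ge\nu$ everywhere, and it contains no twisted path because $\nu\le\beta(M)$.

In each component of $\Omega$ choose a base point, on the axis if possible. Orient $E$ there, using the complex orientation at an axis point, and transport this orientation along paths. Since no closed path is twisted, this defines a continuous orientation of $E$ on $\Omega$. Since no path between axis points is twisted, it is the complex orientation at every axis point of $\Omega$.

For $\delta>0$, let $\mathcal P_\delta(\theta)$ be the set of oriented planes $\Pi$ such that
\begin{itemize}
\item $\Phi(\theta)>(\nu-\delta)I$ on $\Pi$; and
\item if $\lambda_3(\theta)\le\nu-\delta$, the orthogonal projection $\Pi\to E(\theta)$ preserves orientation.
\end{itemize}
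By Lemma \ref{lem:planes}, this set is nonempty, path connected and simply connected.

For $\theta$ on the axis, let $\mathcal L_\delta(\theta)$ be the set of complex lines, with their complex orientation, on which $\Phi(\theta)>(\nu-\delta)I$. It is nonempty and path connected. It is contained in $\mathcal P_\delta(\theta)$, because projection onto $E(\theta)$ is complex linear.

Put $\eps=(\nu-\nu')/6$. Choose a rectangular grid on $K$ such that $\|\Phi(\theta)-\Phi(\theta')\|\le\eps$ whenever $\theta$ and $\theta'$ lie in one closed cell. We claim that, for such points,
\begin{equation}\label{nest}
\mathcal P_\delta(\theta)\subset\mathcal P_{\delta+2\eps}(\theta').
\end{equation}
Let $\Pi\in\mathcal P_\delta(\theta)$. Along the segment from $\theta$ to $\theta'$, we have $\Phi>(\nu-\delta-\eps)I$ on $\Pi$. This proves the claim unless $\lambda_3(\theta')\le\nu-\delta-2\eps$. In that case, Weyl's inequality gives $\lambda_3\le\nu-\delta-\eps$ on the whole segment. The segment then lies in $\Omega$, and $\Pi\cap E^\perp=\{0\}$ along it. The projection $\Pi\to E$ is thus invertible along the segment. It preserves orientation at $\theta$, and hence at $\theta'$. This proves (\ref{nest}). The same inclusion clearly holds for the sets $\mathcal L$ when both points lie on the axis.

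Now construct $\Pi$ on vertices, sides and cells in turn. At each vertex $v$, choose an element of $\mathcal P_\eps(v)$. On each side, with midpoint $\theta_1$, join the two chosen planes by a path in $\mathcal P_{3\eps}(\theta_1)$. For vertices and sides on the axis, use $\mathcal L$ in place of $\mathcal P$. By (\ref{nest}), the boundary of a cell with centre $\theta_2$ is now mapped into $\mathcal P_{5\eps}(\theta_2)$. That space is simply connected, so the map extends over the cell. At every $\theta\in K$, we obtain $\Phi(\theta)>(\nu-6\eps)I=\nu'I$ on $\Pi(\theta)$.
\end{proof}

\begin{theorem}\label{thm:mu}
For every $M\in\C^{d\times d}$,
\begin{equation}\label{main}
\mu(M)^2=\max\big\{0,\ \min\{\alpha(M),\beta(M)\}\big\}.
\end{equation}
\end{theorem}

\begin{proof}
For $\nu>0$, $x\in\C^d$ and $y=Mx$, put
\[
h_\nu(x)=y^\dagger y-\nu x^\dagger x,\qquad
\sigma_\nu(x)=y^Ty-\nu x^Tx,\qquad
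\chi(x)=\im(x^\dagger y).
\]
The matrix $[y]^T[y]-\nu[x]^T[x]$ has eigenvalues $(h_\nu\pm|\sigma_\nu|)/2$. The matrix $[y]^T[x]$ is symmetric exactly when $\chi=0$. Also, $I-\Delta M$ is singular exactly when $\Delta[y]=[x]$ for some $x\ne0$. Lemma \ref{lem:map}(ii) therefore gives
\begin{equation}\label{feas}
\mu(M)^2\ge\nu\iff\text{some }x\ne0\text{ has }\chi(x)=0\text{ and }h_\nu(x)\ge|\sigma_\nu(x)|.
\end{equation}
Let $T_\tau x=(e^{\tau/2}\re x,\ e^{-\tau/2}\im x)$. Then $P_\tau T_\tau x=T_\tau y$, and consequently
\begin{equation}\label{form}
(T_\tau x)^T\big(\Phi(\tau,g)-\nu I\big)T_\tau x
=h_\nu(x)\cosh\tau+\re\sigma_\nu(x)\sinh\tau+2g\chi(x).
\end{equation}
Multiplying $x$ by $\zeta\in\C$ multiplies $h_\nu$ and $\chi$ by $|\zeta|^2$, and $\sigma_\nu$ by $\zeta^2$.

\emph{Upper bound.} We may assume that $\nu=\mu(M)^2>0$. Take $x$ as in (\ref{feas}). Every multiple $\zeta x$ satisfies the same conditions, so (\ref{form}) gives $\Phi(\theta)\ge\nu I$ on the plane $T_\tau(\C x)$. By the Courant--Fischer theorem, $\lambda_2(\theta)\ge\nu$. Thus $\alpha(M)\ge\nu$.

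Suppose that $\lambda_3<\nu$ along a path. Then $T_\tau(\C x)$ meets $E(\theta)^\perp$ only at zero. Projecting $T_\tau(\zeta x)$ onto $E(\theta)$ gives isomorphisms $\C\to E(\theta)$ that depend continuously on $\theta$ and are complex linear on the axis. The path is therefore not twisted. Thus $\beta(M)\ge\nu$.

\emph{Lower bound.} We may assume that $\nu=\min\{\alpha(M),\beta(M)\}>0$. Suppose that $\mu(M)^2<\nu'<\nu$, and write $h=h_{\nu'}$ and $\sigma=\sigma_{\nu'}$. For $z\in\C$ and $g\in\R$, define
\[
q(z,g;x)=\sqrt{1+|z|^2}\,h(x)+\re\big(z\sigma(x)\big)+2g\chi(x).
\]

By (\ref{feas}), every unit vector $x$ has $\chi(x)\ne0$ or $h(x)<|\sigma(x)|$. In either case, there are $w\in\C$ and $c\in\R$ such that
\[
|w|<1,\qquad h(x)+\re\big(w\sigma(x)\big)+2c\chi(x)<0 .
\]
These conditions are open in $x$ and convex in $(w,c)$. A partition of unity on the unit sphere therefore gives a continuous choice $(w(x),c(x))$. The continuous map $\psi=(w,c)/\sqrt{1-|w|^2}$ satisfies
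\begin{equation}\label{neg}
q(\psi(x);x)<0\quad\text{for every unit vector }x.
\end{equation}
By compactness, its range lies in a cylinder $\mathcal B=\{(z,g):|z|\le\sinh b,\ |g|\le b\}$ for some $b>0$.

Take the planes $\Pi(\theta)$ of Lemma \ref{lem:select} for this $b$. Since $K$ is contractible, they have a continuous, positively oriented orthonormal frame $(e_1(\theta),e_2(\theta))$. On the axis, necessarily $e_2=ie_1$. Split the real-linear map
\[
\ell_\theta:\C\to\C^d,\qquad
\ell_\theta(\zeta)=T_\tau^{-1}\big(e_1(\theta)\re\zeta+e_2(\theta)\im\zeta\big),
\]
as $\ell_\theta(\zeta)=x_+(\theta)\zeta+x_-(\theta)\bar\zeta$. The vectors $x_\pm$ are continuous in $\theta$, and $x_-=0$ on the axis. Hence
\[
\phi(e^{i\varphi}\sinh\tau,\ g)=x_+(\theta)+e^{-i\varphi}x_-(\theta)
=e^{-i\varphi/2}\ell_\theta(e^{i\varphi/2})
\]
is a well-defined continuous map $\mathcal B\to\C^d$, including at $z=0$.

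Put $x=\ell_\theta(e^{i\varphi/2})$ and $z=e^{i\varphi}\sinh\tau$. Then $T_\tau x$ is a unit vector of $\Pi(\theta)$. By (\ref{form}) and the scaling rules following it,
\begin{equation}\label{pos}
q\big(z,g;\phi(z,g)\big)=(T_\tau x)^T\big(\Phi(\theta)-\nu'I\big)T_\tau x>0 .
\end{equation}
In particular, $\phi$ never vanishes. By Brouwer's theorem, the map $\psi\circ(\phi/\|\phi\|):\mathcal B\to\mathcal B$ has a fixed point. At that point, (\ref{neg}) contradicts (\ref{pos}). Therefore $\mu(M)^2\ge\nu$.
\end{proof}

The exact robust stability condition now follows.

\begin{theorem}\label{thm:margin}
Let $\eta>0$, and let $M(s)$ be given by (\ref{Mdef}). The family $\overline G_\eta$ is robustly stable if and only if, for each $\omega\in[0,\infty]$, the matrices (\ref{Phi}) built from $M(i\omega)$ satisfy at least one of the following:
\begin{enumerate}
\item $\lambda_2(\theta)<\eta^{-2}$ at some point $\theta\in\Sigma$;
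\item $\lambda_3(\theta)<\eta^{-2}$ at every point of some twisted path.
\end{enumerate}
Equivalently, $\overline G_\eta$ is robustly stable if and only if $\eta<r$, where $r\in(0,\infty]$ is given by
\begin{equation}\label{radius}
r^{-2}=\max_{\omega\in[0,\infty]}\ \max\big\{0,\ \min\{\alpha(M(i\omega)),\beta(M(i\omega))\}\big\}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cross} and (\ref{loop}), robust stability means that $\det(I-\Delta M(i\omega))\ne0$ for all admissible $\Delta$ and all $\omega\in[0,\infty]$. This says that $\mu(M(i\omega))^2<\eta^{-2}$ for each $\omega$, which by Theorem \ref{thm:mu} is the stated alternative.

The pairs $(\omega,\Delta)$ at which the determinant vanishes form a closed set, and $[0,\infty]$ is compact. If this set is nonempty, $\|\Delta\|$ attains a positive minimum on it. If it is empty, $\mu(M(i\omega))=0$ for all $\omega$. In both cases the maximum in (\ref{radius}) is attained, and the second assertion follows.
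\end{proof}

\subsection{The Algebraic Approach}\label{alg}

For the block model, robust stability can be reduced to a system whose number of equations does not grow with the network. Systems of few quadratic equations are known to be tractable \cite{Barvinok,GP}. The following special case of the main theorem of \cite{BPR} allows one additional variable, which will represent the frequency.

\begin{lemma}[\cite{BPR}]\label{lem:bpr}
Let $\mathcal S\subset\R^\ell\times[0,1]$ be the common zero set of $N$ real polynomials in $(Y,t)$, each of degree at most two in $Y$ and at most two in $t$. The Betti numbers of $\mathcal S$ can be computed with $(2\ell N)^{2^{O(N)}}$ arithmetic operations and comparisons. In particular, emptiness of $\mathcal S$ can be decided at this cost.
\end{lemma}

\begin{theorem}\label{thm:alg}
The family (\ref{block}) fails to be robustly stable if and only if there are $t\in[0,1]$, complex vectors $x,y_j,z_j$ and real $2\times2$ matrices $B_j,B_j'$ such that $x^\dagger x=1$,
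\begin{equation}\label{e0}
\Big\|\diag(tI_{2n},I_{2m})\Big(F_0x+\sum_{j=1}^k(U_j^Ty_j+V_j^Tz_j)\Big)
+\diag\big(i(1-t)J_n,\,2J_m\big)x\Big\|^2=0,
\end{equation}
and, for $j=1,\dots,k$,
\begin{equation}\label{ej}
\begin{aligned}
\rho_j^2[V_jx]^T[V_jx]-[y_j]^T[y_j]&=B_j^TB_j,\\
\rho_j^2[U_jx]^T[U_jx]-[z_j]^T[z_j]&=B_j'^TB_j',\\
[U_jx]^T[y_j]&=[z_j]^T[V_jx].
\end{aligned}
\end{equation}
For fixed $k$, robust stability can be decided with a number of arithmetic operations and comparisons that is polynomial in $n$, $m$ and the block sizes. In particular, this holds for the family (\ref{balls}).
\end{theorem}

\begin{proof}
For a member $F$, consider
\[
\widehat N_F(t)=\diag(tI_{2n},I_{2m})F+\diag\big(i(1-t)J_n,\,2J_m\big).
\]
For $t>0$, this equals $\diag(tI,I)N_F(i\omega)$ with $\omega=(1-t)/t$. For $t=0$, it is block triangular with diagonal blocks $iJ_n$ and $F_{22}+2J_m$. By Lemma \ref{lem:cross}, robust stability fails exactly when $\widehat N_F(t)x=0$ for some member $F$, some $t\in[0,1]$ and some unit vector $x$.

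This equation is (\ref{e0}) with $y_j=\Lambda_jV_jx$ and $z_j=\Lambda_j^TU_jx$. A real symmetric $2\times2$ matrix is positive semidefinite exactly when it has the form $B^TB$. Hence, by Lemma \ref{lem:map}(i), given vectors $x,y_j,z_j$ are related in this way by an admissible $\Lambda_j$ exactly when (\ref{ej}) is solvable for $B_j,B_j'$. The blocks are independent, which proves the equivalence.

Each block contributes $3+3+4$ real equations, so there are $10k+2$ in total. They have degree at most two in $t$, and degree at most two in the remaining real unknowns. The number of unknowns is linear in $n$, $m$ and the block sizes. Lemma \ref{lem:bpr} completes the proof.
\end{proof}

\subsection{Remarks on the Exact Conditions}\label{remarks}

\paragraph{Evaluating the formula.}
The infimum over paths in (\ref{ab}) can be approximated by a graph search. Let $\nu_K$ denote $\min\{\alpha,\beta\}$ with all points and paths restricted to $K=[0,b]\times[-b,b]$. Since paths are compact, $\nu_K$ decreases to $\min\{\alpha,\beta\}$ as $b\to\infty$.

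Choose $\eps>0$ and a rectangular grid on $K$ such that $\Phi$ varies by at most $\eps$ in norm on each closed cell. Then proceed as follows.
\begin{enumerate}
\item At each vertex $v$, compute $\lambda_2(v)$, $\lambda_3(v)$ and a $2d\times2$ matrix $O_v$ of orthonormal eigenvectors for $\lambda_1,\lambda_2$. On the axis, take $O_v$ of the form $(e\ \ ie)$.
\item Give each side $vv'$ the sign of $\det(O_v^TO_{v'})$, counting zero as positive. Join every axis vertex to one extra vertex, the root, by a positive edge.
\item Starting with the root, insert the vertices in increasing order of $\lambda_3$, together with the edges between them. Let $\hat\beta$ be the value at which a cycle with negative sign product first appears, or $+\infty$ if none does. Put $\hat\nu=\min\{\hat\beta,\ \min_v\lambda_2(v)\}$.
\end{enumerate}

\begin{proposition}
The computed value satisfies $\nu_K-2\eps\le\hat\nu\le\nu_K+4\eps$. Hence $\max\{0,\hat\nu+2\eps\}$ is always an upper bound on $\mu(M)^2$, and it converges to $\mu(M)^2$ as $\eps\to0$ and $b\to\infty$.
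\end{proposition}

\begin{proof}
Suppose that a vertex has gap $\lambda_2(v)-\lambda_3(v)>2\eps$. Along any side at $v$, we have $\Phi\ge(\lambda_2(v)-\eps)I$ on $E(v)$ and $\lambda_3\le\lambda_3(v)+\eps$. The side therefore lies in $\Sigma^\circ$, and $E(v)$ projects isomorphically onto $E$ along it. Its sign thus records the transport of orientation correctly.

Suppose that $\hat\nu<\nu_K-2\eps$. Since $\lambda_2\ge\nu_K$ on $K$, we have $\hat\nu=\hat\beta$, and every grid vertex of the negative cycle has gap greater than $2\eps$. Deleting the root, if present, leaves a twisted path on which $\lambda_3\le\hat\nu+\eps<\nu_K$. This contradicts the definition of $\nu_K$.

Suppose that $\hat\nu>\nu_K+4\eps$. Then $\lambda_2>\nu_K+3\eps$ on $K$, so some twisted path in $K$ has $\lambda_3<\nu_K+\eps$. On the closed cells that it meets, $\lambda_3<\nu_K+2\eps$. These cells lie in $\Sigma^\circ$, and their vertices have gap greater than $2\eps$. Deform the path within these cells to a walk along their sides, keeping it closed or keeping its ends on the axis. It remains twisted. Closing it through the root when needed gives a negative closed walk, and hence a negative cycle. Thus $\hat\beta\le\nu_K+2\eps$, a contradiction.

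The last assertion follows from Theorem \ref{thm:mu}.
\end{proof}

As for other real structured singular values, $\mu(M(i\omega))$ can be discontinuous in $\omega$, so sampling frequencies does not by itself prove robust stability. However, a point or path satisfying the strict inequalities of Theorem \ref{thm:margin} remains valid at nearby frequencies. Finitely many of them therefore cover $[0,\infty]$ whenever $\eta<r$.

\paragraph{Comparison with earlier tests.}
For Hamiltonian uncertainty, the earlier tests amount to particular choices of $\theta$ in condition (i) of Theorem \ref{thm:margin}.
\begin{itemize}
\item The point $\theta=(0,0)$ gives the small-gain test $\eta\|M(i\omega)\|<1$. For $W=(I\ \ 0)$ this is (\ref{old}), to which the LMI of \cite{AKS} is equivalent by the strict bounded real lemma.
\item The half-line $g=0$ gives the real stability radius of \cite{Qiu}.
\item The axis gives the Hermitian structured singular value of \cite{Karow}. After its sector is centred at zero, a Popov inequality is the further restriction to $g$ proportional to $\omega$.
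\end{itemize}
None of these certifies more than the margin $r_\alpha\le r$ defined by
\[
r_\alpha^{-2}=\sup_\omega\ \max\{0,\alpha(M(i\omega))\}.
\]

\begin{proposition}\label{prop:gap}
Let the uncertainty be a quadratic Hamiltonian acting on a single mode.
\begin{enumerate}
\item For the passive two-mode network with $H_0=i(a_1^\dagger a_2-a_2^\dagger a_1)$, $L_0=\sqrt2\,a_2$ and $W_1\xi=(q_1,p_1)^T$,
\[
r=1,\qquad r_\alpha=(2\sqrt3-3)^{1/2}<0.69 .
\]
\item There are networks for which $r/r_\alpha$ is arbitrarily large.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $M=fJ_1$ with $f\in\C$. For symmetric $\Delta$, we have $\det(I-\Delta M)=1+f^2\det\Delta$. On the ball of radius $\eta$, $\det\Delta$ ranges over $[-\eta^2,\eta^2]$. Hence
\begin{equation}\label{muf}
\mu(fJ_1)=\begin{cases}|f|,&f^2\in\R,\\0,&\text{otherwise}.\end{cases}
\end{equation}
On the other hand, $\Phi(\theta)$ commutes with $\diag(J_1,J_1)$, so its eigenvalues have even multiplicity. Therefore
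\[
\lambda_2=\lambda_1\ge\tfrac14\tr\Phi=(\re f)^2+(\im f)^2\cosh2\tau\ge|f|^2,
\]
with equality at $\theta=(0,0)$. Thus $\alpha(fJ_1)=|f|^2$ for every $f$.

(i) Here $A_0=\diag(\hat A,\hat A)$ with $\hat A=\left(\begin{smallmatrix}0&1\\-1&-1\end{smallmatrix}\right)$. Thus $M(s)=f(s)J_1$ with $f(s)=(s+1)/(s^2+s+1)$, and
\[
\frac1{f(i\omega)}=\frac{1+i\omega^3}{1+\omega^2},\qquad
\frac1{|f(i\omega)|^2}=(1+\omega^2)+\frac3{1+\omega^2}-3 .
\]
The only finite frequency at which $f^2$ is real is $\omega=0$, where $f=1$. Hence $r=1$. The minimum of the second expression is $2\sqrt3-3$.

(ii) Let $0<\eps<1/4$ and $\omega_*=\eps^{-4}$. Using principal branches, put
\[
f_\pm(s)=e^{\pm i\pi/4}(1+s\mp i\omega_*)^{-1/4}.
\]
For $\omega\ge0$, we have $|f_-(i\omega)|\le\eps$ and $\pi/8<\arg f_+(i\omega)<3\pi/8$. Also, $|f_+(i\omega_*)|=1$.

The sum $f_++f_-$ is analytic in the right half-plane, continuous on its closure, real for real $s\ge0$, and tends to zero at infinity. It is therefore a uniform limit of real polynomials in $(1-s)/(1+s)$. Subtract from such a polynomial its value at infinity and, if necessary, add a small real multiple of $1/(1+s)$. This gives a real, stable, strictly proper rational function $f$ with $\lim_{s\to\infty}sf(s)\ne0$ and
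\[
|f(i\omega)-f_+(i\omega)|\le2\eps\qquad(\omega\ge0).
\]
If $f(i\omega)^2$ is real, then $f(i\omega)$ lies on a coordinate axis. In that case $|f_+(i\omega)|\sin(\pi/8)\le2\eps$, and so $|f(i\omega)|\le8\eps$. On the other hand, $|f(i\omega_*)|\ge1-2\eps$. Both properties are unchanged if $f$ is replaced by $-f$, so we may assume that $\lim sf(s)>0$.

Take a real realization $f(s)=\hat c^T(sI-\hat A)^{-1}\hat b$ with $\hat A$ Hurwitz. Then $\hat c^T\hat b>0$. Change to a basis consisting of $\hat b/(\hat c^T\hat b)^{1/2}$ and a basis of $\ker\hat c^T$. Both $\hat b$ and $\hat c$ then become the same multiple $w$ of the first coordinate vector. Set $m=n$, $W_2=0$, $W_1=\diag(w^T,w^T)$, and
\[
C_0=\diag(I,\,-\hat A-\hat A^T),\qquad
R_0=\frac12\begin{pmatrix}0&\hat A^T-\hat A\\ \hat A-\hat A^T&0\end{pmatrix}.
\]
Equation (\ref{qsde}) gives $A_0=\diag(\hat A,\hat A)$, and so $M(s)=f(s)J_1$. By (\ref{muf}), $r\ge1/(8\eps)$, whereas $r_\alpha\le1/(1-2\eps)$. Letting $\eps\to0$ proves the claim.
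\end{proof}

Theorem \ref{thm:mu} also applies outside quantum networks. Let $A$ be a real matrix of order $2n$, and let $s$ lie outside its spectrum. The smallest real Hamiltonian perturbation $J_n\Delta$ that makes $s$ an eigenvalue has norm $1/\mu((sI-A)^{-1}J_n)$. Formula (\ref{main}) therefore describes real Hamiltonian pseudospectra in the spectral norm.

\section{Conclusion and Further Research}

Two necessary and sufficient conditions were obtained for robust stability of linear quantum input-output networks. For a norm-bounded perturbation of the total Hamiltonian, the margin is determined by the second and third eigenvalues and the leading eigenplane of a two-parameter matrix family. It can exceed the small-gain, Popov, real and Hermitian margins simultaneously by an arbitrarily large factor. For independent norm bounds on the coupling operator and the Hamiltonian, robust stability is decidable in polynomially many arithmetic operations.

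The polynomial in the second result has a very large degree, so that result is not yet a practical algorithm. An eigenvalue formula for several independent blocks would be a natural next step. Both results concern constant quadratic perturbations. The small-gain and Popov methods also cover non-quadratic perturbations, for which exact margins remain to be found.

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
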